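\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\bs}{{\mathbf{s}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Arn}{Arn}

\begin{document}

\title[A short proof of effective freeness]{A short proof of effective freeness\\ for adjoint line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be an ample line bundle on a complex projective manifold $X$ of dimension $n$. We give a short proof that $K_X+mL$ is base point free for $m>2n(1+\frac1n)^n$, which contains Heier's bound of order $n^{4/3}$ in every dimension. The proof applies Nadel vanishing to a single ideal, generated by the products of $r$ members of an extremal basis of sections. A quadratic bound for pluricanonical embeddings follows.
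\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Main Theorem}

Throughout, $X$ is a connected complex projective manifold of dimension $n\geq1$ with canonical bundle $K_X$, and $L$ is an ample line bundle on $X$. Our subject is the freeness part of a conjecture from \cite{F}.

\begin{conjecture}[Fujita]
If $m\geq n+1$, then $K_X+mL$ has no base points.
\end{conjecture}

Dimensions two to five were settled in \cite{R}, \cite{EL}, \cite{K} and \cite{YZ}. For general $n$, Angehrn and Siu \cite{AS} and Helmke \cite{H} found quadratic bounds by cutting down log canonical centers step by step. Heier joined their two inductions and obtained the following result.

\begin{theorem}[\cite{He}]\label{heier}
If $m$ is an integer and
\begin{equation*}
m\geq\Big(e+\frac12\Big)n^{\frac43}+\frac12n^{\frac23}+1,
\end{equation*}
then $K_X+mL$ has no base points.
\end{theorem}

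Ghidelli and Lacini \cite{GL} optimized Helmke's induction and reached $n(\log\log n+2.34)$ for $n\geq2$. Han \cite{Ha} reached $\lceil C_0n\rceil$, with $C_0=1.776\ldots$, by deriving from subadjunction a better bound for the multiplicity of a minimal center. A recent preprint of OpenAI \cite{O} proves the conjecture itself by another method. It minimizes an exponential sum over bases of sections and real monomial valuations. It then shows, by a tangential variation and the Brunn--Minkowski inequality, that the minimizers are centered at a point. Finally it builds from a minimizer a boundary to which vanishing applies.

The purpose of this note is to prove Theorem \ref{heier} more simply than by any of these routes. The argument gives a linear bound. That bound is weaker than those of \cite{Ha} and \cite{O}, so what is new is the proof.

\begin{theorem}[Main Theorem]\label{mainthm}
Put $e_n:=(1+\frac1n)^n$. If $m$ is an integer and $m>2ne_n$, then $K_X+mL$ has no base points.
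\end{theorem}

This contains Theorem \ref{heier} for every $n$. For $n\geq5$ we have $(e+\frac12)n^{1/3}>5.5>2e>2e_n$. For $n=1,2,3,4$ the number $2ne_n$ equals $4$, $9$, $14.2\ldots$, $19.5\ldots$, while the bound in Theorem \ref{heier} exceeds $4.2$, $9.9$, $15.9$, $22.6$, respectively.

Here is the idea. Fix $x\in X$. For a basis of the sections of a large multiple of $L$, consider the ideal generated by the products of $r$ distinct members. Choose the basis that makes this ideal most singular at $x$, and choose $r$ just large enough for Nadel vanishing to apply. If a divisor computing the log canonical threshold had a center of positive dimension, a count of jets along that center would give a more singular basis. So $x$ is an isolated zero of the multiplier ideal, and the theorem follows.

The closest earlier work is \cite{O}. The plan of optimizing over all bases, and of excluding a center of positive dimension by a tangential variation and a uniform estimate for restricted sections, is due to that paper. Working at a general point of the center and returning to $x$ by semicontinuity goes back to \cite{AS}. We depart from \cite{O} in two ways. First, we optimize the threshold of the very ideal to which vanishing is applied. An optimum then exists by compactness of the unitary group, only divisorial valuations occur, and nothing has to be constructed afterwards. Secondly, initial exponents and convex geometry are replaced by a count of ranks over the function field of the center. In contrast to \cite{He}, \cite{GL} and \cite{Ha}, we need no induction, no theory of minimal centers, no tie-breaking and no bound on the multiplicity of a center. The standard facts that we quote about multiplier ideals are listed at the start of Section \ref{proofsection}.

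\section{Estimates for Hilbert Functions}

Fix $p\geq1$ such that $H:=pL$ is very ample, and put
\begin{equation*}
R=\bigoplus_{j\geq0}R_j,\qquad R_j:=H^0(X,jH),\qquad N_j:=\dim R_j.
\end{equation*}
Then $N_j=H^nj^n/n!+O(j^{n-1})$ and $H^n\geq p^n$. We need three elementary counts. The first is a weak form of Macaulay's classical bound on the growth of Hilbert functions.

\begin{lemma}\label{growth}
There is an integer $b\geq0$ such that, for every homogeneous ideal $I\subset R$, the quotient $\dim(R/I)_j\big/\binom{j-b+n}{n}$ is a non-increasing function of $j\geq b$.
\end{lemma}

\begin{proof}
A choice of $n+1$ sections of $H$ without common zero makes $R$ a finitely generated graded module over $P=\C[T_0,\ldots,T_n]$. Let $b$ bound the degrees of a set of generators. Then $(R/I)_{\geq b}$ is generated in degree $b$. Adjoining one generator at a time, we filter it by cyclic modules $P/J$ with degrees shifted by $b$. So it suffices to show that $\dim(P/J)_i/\binom{i+n}{n}$ is non-increasing for $i\geq0$.

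Passing to an initial ideal, we may assume that $J$ is monomial. Let $B_i$ be the set of exponents of the monomials of degree $i$ outside $J$. A factor of a monomial outside $J$ is outside $J$, so
\begin{equation*}
(i+1)|B_{i+1}|=\sum_{\nu=0}^n\sum_{\alpha\in B_{i+1}}\alpha_\nu\leq\sum_{\nu=0}^n\sum_{\beta\in B_i}(\beta_\nu+1)=(i+n+1)|B_i|.
\end{equation*}
This is the required inequality.
\end{proof}

The second is a weak form of a known lower bound, see \cite{So}.

\begin{lemma}\label{restriction}
Let $Z\subset X$ be an irreducible subvariety of dimension $d\geq1$. For $l\geq p^d$, the image of $R_l$ in $H^0(Z,lH)$ has dimension at least $p^d(l-p^d)^d/d!$.
\end{lemma}

\begin{proof}
Choose $h_0,\ldots,h_d\in R_1$ without common zero on $Z$. They define a finite morphism $Z\to\P^d$ of degree $H^d.Z=p^d\,L^d.Z\geq p^d$. The functions $h/h_0$ with $h\in R_1$ form a vector space that generates the field $\C(Z)$, so one of them is a primitive element over $\C(\P^d)$. For this $h$, the monomials of degree $l$ in $h_0,\ldots,h_d,h$ whose exponent of $h$ is less than $p^d$ are linearly independent on $Z$. Their number is $\sum_{0\leq i<p^d}\binom{l-i+d}{d}\geq p^d(l-p^d)^d/d!$.
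\end{proof}

The third is the usual count of jets. The order of a vector of germs means the least vanishing order of its entries.

\begin{lemma}\label{jets}
Let $z$ be a smooth point of a $d$-dimensional variety $Z$, let $W\subset\cO_{Z,z}^{\oplus\rho}$ be a finite-dimensional $\C$-subspace, and let $\mu$ be a positive integer. Then $W$ has a basis $(w_i)$ with
\begin{equation*}
\sum_i\max\{\mu-\ord_zw_i,\,0\}\leq\rho\binom{\mu+d}{d+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Take a basis adapted to the filtration by order. Its members of order at most $j$ are linearly independent modulo $\fm_z^{j+1}$, so there are at most $\rho\binom{j+d}{d}$ of them. Now sum over $0\leq j<\mu$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofsection}

We begin with the standard material. A \emph{divisor over $X$} is a prime divisor $E$ on a projective manifold $Y$ with a birational morphism $\pi:Y\to X$. Its \emph{center} is $\pi(E)$, and its \emph{log discrepancy} is $A(E):=1+\ord_EK_{Y/X}$. The \emph{Arnold multiplicity} at $z\in X$ of a nonzero ideal sheaf $\fa$ is the reciprocal of its log canonical threshold:
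\begin{equation*}
\Arn_z(\fa)=\max_{E:\,z\in\pi(E)}\frac{\ord_E\fa}{A(E)}.
\end{equation*}
For rational $c>0$, let $\cJ(\fa^c)$ denote the multiplier ideal. We use the following four facts.

\begin{enumerate}
\item[(F1)] The zero set of $\cJ(\fa^c)$ is the union of the centers of the divisors $E$ with $c\ord_E\fa\geq A(E)$, and finitely many such $E$ suffice. This follows from the definition by a log resolution \cite[\S9.2]{L}.
\item[(F2)] (Nadel vanishing, \cite[\S9.4]{L}.) Let $B$ and $M$ be line bundles such that $\fa\otimes B$ is globally generated and $M-cB$ is ample. Then $\cJ(\fa^c)\otimes(K_X+M)$ has no higher cohomology. Hence $\cJ(\fa^c)\otimes(K_X+M+nH)$ is globally generated, by Castelnuovo--Mumford regularity.
\item[(F3)] If the center of $E$ contains $z$, then $\ord_Ef\leq A(E)\mult_zf$ for every nonzero $f\in\cO_{X,z}$ \cite[Proposition 9.5.13]{L}.
\item[(F4)] (Semicontinuity, \cite[Theorem 0.2 and \S3]{DK}; see also \cite[\S9.5]{L}.) Suppose that the nonzero ideals $\fa_t$ are locally generated by finitely many functions that depend holomorphically on a point $t$ of a complex manifold. Then $(z,t)\mapsto\Arn_z(\fa_t)$ is upper semicontinuous in the classical topology.
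\end{enumerate}

Next we introduce the quantity to be optimized. Let $k$ be a positive integer and write $N:=N_k$.

\begin{definition}
For $1\leq r\leq N$ and a basis $\bs=(s_1,\ldots,s_N)$ of $R_k$, let $\fa_r(\bs)$ be the ideal sheaf generated by the products $s_{i_1}\cdots s_{i_r}$ with $i_1<\cdots<i_r$. For $z\in X$ put
\begin{equation*}
\sigma_r(z):=\sup_{\bs}\Arn_z\big(\fa_r(\bs)\big),\qquad\sigma_0(z):=0.
\end{equation*}
\end{definition}

For $r=N$ these ideals define, up to scaling, the basis type divisors of Fujita and Odaka \cite{FO}; see also \cite{BJ}.

Given a divisor $E$ over $X$, let $F^\lambda=\bigoplus_jF^\lambda_j$ be the homogeneous ideal of $R$ with $F^\lambda_j:=\{s\in R_j:\ord_Es\geq\lambda\}$. Let $\lambda_1\leq\cdots\leq\lambda_N$ be the orders along $E$ of the members of a basis adapted to the filtration $F^\bullet_k$. For an arbitrary basis, the $i$-th smallest order is at most $\lambda_i$, because $\dim F^{\lambda_i+1}_k\leq N-i$. Since $\ord_E\fa_r(\bs)$ is the sum of the $r$ smallest orders, we have $\ord_E\fa_r(\bs)\leq\lambda_1+\cdots+\lambda_r$, with equality for adapted bases. Therefore
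\begin{equation}\label{valuative}
\sigma_r(z)=\sup_{E:\,z\in\pi(E)}\frac{\lambda_1+\cdots+\lambda_r}{A(E)}.
\end{equation}
Thresholds formed from the largest orders instead of the smallest are studied in \cite{JRT}. The reduction to orthonormal bases in the next proof appears, for $r=N$, in \cite{RTZ}.

\begin{lemma}\label{attained}
For every $z$, some basis $\bs$ satisfies $\Arn_z(\fa_r(\bs))=\sigma_r(z)$. The function $\sigma_r$ is upper semicontinuous in the classical topology.
\end{lemma}

\begin{proof}
Fix a Hermitian inner product on $R_k$. Every filtration has an adapted orthonormal basis, so the supremum defining $\sigma_r$ may be taken over the compact set of orthonormal bases. Both assertions now follow from (F4).
\end{proof}

The following proposition is the main step. It measures what is gained by moving from a divisor with a center of positive dimension to a divisor centered at a point.

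\begin{proposition}\label{move}
Let $E$ be a divisor over $X$ whose center $Z$ has dimension $d\geq1$. Let $1\leq r\leq N$, let $l$ and $\mu$ be positive integers, and put
\begin{equation*}
a:=\lambda_r,\qquad\rho:=\frac{\dim(R/F^{a+1})_{k+l}}{\dim(R/F^1)_l}.
\end{equation*}
Then for every $z\in Z$,
\begin{equation*}
\sigma_r(z)\geq\frac{\mu(\lambda_1+\cdots+\lambda_r)+\mu r-\rho\binom{\mu+d}{d+1}}{\mu A(E)+d}.
\end{equation*}
\end{proposition}

\begin{proof}
Trivialize $H$ near the generic point of $Z$, and let $u$ be an equation of $E$ near its generic point. The map $s\mapsto(u^{-\lambda}\pi^*s)|_E$ identifies $F^\lambda_j/F^{\lambda+1}_j$ with a $\C$-subspace $G^\lambda_j$ of $\C(E)$. We have $G^0_l\subset\C(Z)$ and $G^0_l\cdot G^\lambda_k\subset G^\lambda_{k+l}$.

For $0\leq\lambda\leq a$, choose a maximal family $g_{\lambda,1},\ldots,g_{\lambda,\rho_\lambda}$ in $G^\lambda_k$ that is linearly independent over $\C(Z)$. The sum $\sum_\nu G^0_l\,g_{\lambda,\nu}\subset G^\lambda_{k+l}$ is direct, so $\rho_\lambda\dim G^0_l\leq\dim G^\lambda_{k+l}$. Summing over $\lambda$ gives
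\begin{equation}\label{ranks}
\rho_0+\cdots+\rho_a\leq\rho.
\end{equation}
Taking coefficients with respect to the $g_{\lambda,\nu}$ embeds $G^\lambda_k$ in $\C(Z)^{\oplus\rho_\lambda}$.

By Lemma \ref{attained}, it suffices to treat $z=\pi(y)$ for a general point $y\in E$, since such points are dense in $Z$ in the classical topology. For general $y$, the $g_{\lambda,\nu}$ are regular at $y$, and $G^\lambda_k$ is embedded in $\cO_{Z,z}^{\oplus\rho_\lambda}$. Moreover, $E$ is smooth at $y$ with equation $u$, no other component of $K_{Y/X}$ contains $y$, the variety $Z$ is smooth at $z$, and $E\to Z$ is a submersion at $y$.

Let $t_1,\ldots,t_d$ be pull-backs of functions in $\cO_{X,z}$ that restrict to coordinates on $Z$ centered at $z$. Then $u,t_1,\ldots,t_d$ are part of a coordinate system on $Y$ at $y$. Blowing up $\{u=t_1=\cdots=t_d=0\}$ near $y$ with weights $(\mu,1,\ldots,1)$ defines a divisor $E'$ over $X$ with center $\{z\}$. It satisfies $\ord_{E'}u=\mu$, $\ord_{E'}t_\nu=1$ and
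\begin{equation*}
A(E')=(\mu+d)+\mu\big(A(E)-1\big)=\mu A(E)+d.
\end{equation*}
Let $\lambda\leq a$, and let $s\in F^\lambda_k$ have a coefficient vector of order $j$ at $z$. Then $\pi^*s$ lies in the ideal $u^\lambda\big((t_1,\ldots,t_d)^j+(u)\big)$ of $\cO_{Y,y}$, so
\begin{equation*}
\ord_{E'}s\geq\mu\lambda+\min\{j,\mu\}=\mu(\lambda+1)-\max\{\mu-j,0\}.
\end{equation*}
For $s\in F^{a+1}_k$ we simply have $\ord_{E'}s\geq\mu(a+1)$.

Now choose bases of $G^0_k,\ldots,G^a_k$ by Lemma \ref{jets}, lift them to $R_k$, and append a basis of $F^{a+1}_k$. In view of \eqref{ranks}, the resulting basis $\bs$ of $R_k$ satisfies
\begin{equation*}
\ord_{E'}s_i\geq\mu\big(\min\{\lambda_i,a\}+1\big)-\delta_i
\end{equation*}
with numbers $\delta_i\geq0$ whose sum is at most $\rho\binom{\mu+d}{d+1}$. Any $r$ of the numbers $\min\{\lambda_i,a\}$ add up to at least $\lambda_1+\cdots+\lambda_r$. Hence
\begin{equation*}
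\ord_{E'}\fa_r(\bs)\geq\mu(\lambda_1+\cdots+\lambda_r)+\mu r-\rho\binom{\mu+d}{d+1},
\end{equation*}
and it remains to divide by $A(E')$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $x\in X$ and $m>2ne_n$, and let $k$ be large. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$. They depend only on $X$, $L$, $p$ and $m$, and not on the integer $r$ or the divisor $E$ chosen below.

\smallskip
\emph{Step 1: The ideal.} Lemma \ref{jets}, applied to $R_k\subset\cO_{X,x}$ with $\mu=pk$, gives a basis with
\begin{equation*}
\sum_{i=1}^N\mult_xs_i\geq pkN-\binom{pk+n}{n+1}\geq\Big(\frac n{n+1}-o(1)\Big)pkN.
\end{equation*}
Here we used $N\geq(1-o(1))(pk)^n/n!$. The valuation $\mult_x$ has log discrepancy $n$, and $m>n+1$. Hence $\sigma_N(x)>pkN/m$. Let $r\geq1$ be the smallest integer with
\begin{equation*}
\sigma:=\sigma_r(x)>\frac{pkr}m.
\end{equation*}
By Lemma \ref{attained}, there is an ideal $\fa=\fa_r(\bs)$ with $\Arn_x(\fa)=\sigma$. Put $\cJ:=\cJ(\fa^{1/\sigma})$; it vanishes at $x$ by (F1). Since $\fa$ is generated by sections of $pkrL$ and $pkr/\sigma<m$, we may apply (F2) with $M=mL$. Thus the restriction map
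\begin{equation*}
H^0(X,K_X+mL)\to H^0\big(X,(\cO_X/\cJ)\otimes(K_X+mL)\big)
\end{equation*}
is surjective. If $x$ is an isolated zero of $\cJ$, this yields a section of $K_X+mL$ that does not vanish at $x$, and we are done.

Suppose that $x$ is not isolated. By (F1) there is a divisor $E$ with $\ord_E\fa\geq\sigma A(E)$ whose center $Z$ contains $x$ and has dimension $d\geq1$. Write $A:=A(E)$ and $a:=\lambda_r$. By \eqref{valuative} and the definition of $\lambda_r$,
\begin{equation}\label{extremal}
\lambda_1+\cdots+\lambda_r=\sigma A\qquad\text{and}\qquad\dim(R/F^a)_k<r.
\end{equation}
We will deduce from Proposition \ref{move} that $\sigma_r(x)>\sigma$, which is absurd.

\smallskip
\emph{Step 2: The sizes of $r$ and $\sigma$.} We have $a/A\geq\sigma/r>k/m$. So by (F3) every section in $F^a_k$ has multiplicity greater than $k/m$ at $x$. As $H$ is very ample, $R_k$ generates the $k$-jets at $x$. Therefore
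\begin{equation}\label{rlarge}
r>\dim(R/F^a)_k\geq\binom{\lfloor k/m\rfloor+n}{n}\geq\frac{k^n}{m^n\,n!}.
\end{equation}
The multiplicity at $x$ of a divisor in $|kH|$ is at most its degree $kH^n$, so (F3) also gives $a/A\leq kH^n$. By \eqref{extremal}, \eqref{valuative}, the minimality of $r$ and \eqref{rlarge},
\begin{equation}\label{sigmasmall}
\sigma\leq\sigma_{r-1}(x)+\frac aA\leq\frac{pkr}m+kH^n=(1+o(1))\frac{pkr}m.
\end{equation}

\smallskip
\emph{Step 3: The size of $\rho$.} In Proposition \ref{move} we take
\begin{equation*}
l:=\lceil dk/n\rceil,\qquad\mu:=\lfloor pl/e_n\rfloor.
\end{equation*}
Fix $q\geq1$, independent of $k$, such that $qH-(K_X+mL+nH)$ has a nonzero section. Multiplying it by a nonzero section of $\cJ\otimes(K_X+mL+nH)$, which exists by (F2), we obtain a nonzero $f\in R_q$ that vanishes on $Z$. Multiplication by $f$ embeds $F^a_{k+l-q}$ in $F^{a+1}_{k+l}$. Hence
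\begin{align*}
\dim(R/F^{a+1})_{k+l}&\leq\dim(R/F^a)_{k+l-q}+N_{k+l}-N_{k+l-q}\\
&\leq(1+o(1))\Big(1+\frac dn\Big)^nr+O(k^{n-1})\\
&\leq(1+o(1))\,e_n^d\,r.
\end{align*}
The second line follows from \eqref{extremal} and Lemma \ref{growth}, used for $F^a$ between the degrees $k$ and $k+l-q\geq k$. The third follows from \eqref{rlarge} and $1+\frac dn\leq(1+\frac1n)^d$.

The space $(R/F^1)_l$ is the image of $R_l$ in $H^0(Z,lH)$. By Lemma \ref{restriction} its dimension is at least $(1-o(1))(pl)^d/d!$. We conclude that
\begin{equation*}
\rho\leq(1+o(1))\frac{d!\,r}{\mu^d},\qquad\text{so}\qquad\rho\binom{\mu+d}{d+1}\leq(1+o(1))\frac{\mu r}{d+1}.
\end{equation*}

\smallskip
\emph{Step 4: The contradiction.} Since $d\geq1$, Step 3 gives
\begin{equation*}
\mu r-\rho\binom{\mu+d}{d+1}\geq(1-o(1))\frac{\mu r}2\geq(1-o(1))\,d\,\frac{pkr}{2ne_n}.
\end{equation*}
By \eqref{sigmasmall} and $m>2ne_n$, the right side exceeds $d\sigma$ for large $k$. Proposition \ref{move} and \eqref{extremal} now yield
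\begin{equation*}
\sigma=\sigma_r(x)>\frac{\mu\sigma A+d\sigma}{\mu A+d}=\sigma.
\end{equation*}
So for large $k$ the point $x$ is an isolated zero of $\cJ$, and the theorem is proved.
\end{proof}

\section{Applications}

As in \cite{He}, a freeness bound leads to a bound for pluricanonical embeddings through the following result of Angehrn and Siu.

\begin{theorem}[\cite{AS}]\label{veryample}
If $B$ and $M$ are ample line bundles on $X$ and $B$ has no base points, then $K_X+(n+1)B+M$ is very ample.
\end{theorem}

The bound obtained in \cite{He} has order $n^{7/3}$, and the Main Theorem makes it quadratic. Using \cite{Ha} or \cite{O} instead would improve the constant.

\begin{corollary}
If $K_X$ is ample, then $mK_X$ is very ample for all integers $m\geq2(n+1)(en+1)+2$.
\end{corollary}

\begin{proof}
Put $m_0:=\lfloor2en\rfloor+1$. By the Main Theorem, $B:=(m_0+1)K_X$ has no base points. The assumption on $m$ gives $j:=m-1-(n+1)(m_0+1)\geq1$, and Theorem \ref{veryample} applies with $M=jK_X$.
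\end{proof}

\end{document}
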